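\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathbb{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\uth}{\mathrm{U}^{\text{\th}}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Aut}{Aut}

\title{Thickening definable sets in ordered asymptotic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Garc\'ia's theorem that infinite ultraproducts of o-asymptotic classes are superrosy of $\uth$-rank 1 and inp-minimal, hence NTP$_2$. It rests on one observation: a definable set in one variable becomes a finite union of intervals when it is thickened by a bounded amount. The argument uses no measures and no indiscernible sequences. The same observation also shows that these ultraproducts are NIP.
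\end{abstract}
\maketitle

\section{Introduction}

In \cite{Ga}, Garc\'ia adapts the 1-dimensional asymptotic classes of Macpherson and Steinhorn \cite{MS} to finite structures that carry a linear order. His notion is the following.

\begin{definition}\label{def}
A class $\C$ of finite linearly ordered $L$-structures is \emph{o-asymptotic} if to each formula $\varphi(x,\ov y)$ one can attach $C>0$, $k\geq 1$ and a finite set $E\subseteq[0,1]^k$ with these properties.
\begin{enumerate}
\item Whenever $M\in\C$ and $X=\varphi(M,\ov a)$, there are $\ov\mu\in E$ and points $\min M=c_0\leq\dots\leq c_k=\max M$ such that, for $1\leq i\leq k$:
\begin{itemize}
\item if $\mu_i=0$, then $|X\cap[c_{i-1},c_i]|\leq C$;
\item if $\mu_i>0$, then $\bigl||X\cap J|-\mu_i|J|\bigr|\leq C|J|^{1/2}$ for all intervals $J\subseteq[c_{i-1},c_i]$.
\end{itemize}
\item For each $\ov\mu\in E$, a formula $\varphi_{\ov\mu}(\ov y;\ov z)$ certifies these estimates: they hold whenever $M\models\varphi_{\ov\mu}(\ov a;\ov c)$.
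\end{enumerate}
\end{definition}

The main theorem of \cite{Ga} says that an infinite ultraproduct of members of such a class is superrosy of $\uth$-rank 1 and inp-minimal, and therefore NTP$_2$. The only earlier proof we know is the one in \cite[Section 3]{Ga}. It uses condition (2) to choose the points $c_i$ definably, and then constructs an infinite interval on which infinitely many instances of a formula have the same positive density. For the rank this takes a case distinction and a recursive realization of types, and for inp-minimality an analysis of mutually indiscernible sequences of intervals. Both parts conclude with localized counting measures and an intersection lemma for probability spaces.

Our aim is to remove these steps. We replace each definable set by the set of points at bounded distance from it, which is a finite union of intervals. Inp-minimality then follows by counting end points. The rank theorem follows from the fact that if an automorphism maps an interval properly into itself, then infinitely many conjugates of the interval share a point. Condition (2) is never used.

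Some ingredients have appeared before. That the estimate in (1) forces bounded gaps is used at one step of Garc\'ia's proof of the rank theorem, and the idea of examining the conjugates of a left end point is also taken from that proof. Bounded gaps play a role in Alouf's work on dp-minimal expansions of the integers \cite{Al}. Counting end points is a standard method for weakly o-minimal and convexly orderable theories; see \cite[Proposition 2.8]{GL}. What we add is the thickening, which makes such methods available here, and the argument with nested conjugates.

The rest of this section recalls the definitions. Section 2 contains the thickening lemma, and Section 3 proves Garc\'ia's theorem (Theorems \ref{rank} and \ref{inp}). In Section 4, which is not needed for that proof, we show that the ultraproducts are in fact NIP.

\subsection{Inp-minimality and theories with NTP$_2$}

Let $T$ be a complete theory with monster model $\M$. The letter $x$ always denotes a single variable of the home sort.

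\begin{definition}
An \emph{inp-pattern of depth $\kappa$} is an array of formulas $\langle\varphi_\alpha(\ov x,\ov a_{\alpha,i}):\alpha<\kappa,\ i<\omega\rangle$ in which each row $\alpha$ is $k_\alpha$-inconsistent for some $k_\alpha<\omega$, while every choice of one formula from each row is consistent. The theory $T$ is \emph{inp-minimal} if there is no inp-pattern of depth 2 with $|\ov x|=1$. It is \emph{NTP$_2$} if there is no inp-pattern of depth $\omega$ in which all the $\varphi_\alpha$ are equal and all the $k_\alpha$ are equal.
\end{definition}

As in \cite{Ga}, we pass from the first property to the second by a general fact.

\begin{fact}[{Chernikov, \cite[Section 3]{Che}}]\label{onevar}
To verify NTP$_2$ it suffices to consider patterns with $|\ov x|=1$. Hence inp-minimal theories are NTP$_2$.
\end{fact}

\subsection{\th-Forking and $\uth$-rank}

These notions are due to Onshuus \cite{On}.

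\begin{definition}\label{thorn}\
\begin{enumerate}
\item A formula $\varphi(\ov x,\ov b)$ \emph{strongly divides} over $B$ if $\ov b$ has infinitely many conjugates $\ov b'$ over $B$ and, for some $k<\omega$, the formulas $\varphi(\ov x,\ov b')$ are $k$-inconsistent.
\item A formula \emph{\th-divides} over $A$ if it strongly divides over $Ae$ for some finite tuple $e$ from $\M^{eq}$. It \emph{\th-forks} over $A$ if it implies a finite disjunction of formulas that \th-divide over $A$.
\item The rank $\uth$ is the foundation rank of \th-forking on complete types. Thus, for $p\in S(A)$, we have $\uth(p)\geq\alpha+1$ when some extension of $p$ of rank at least $\alpha$ contains a formula that \th-forks over $A$.
\item Following \cite{Ga}, $T$ is \emph{superrosy of $\uth$-rank 1} if the largest $\uth$-rank of a 1-type is 1.
\end{enumerate}
\end{definition}

\section{o-asymptotic classes and thickenings}

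From now on, $\C$ is an o-asymptotic class, $T$ is the theory of an infinite ultraproduct of members of $\C$, and $\M$ is a monster model of $T$. An \emph{interval} is a set $[u,v]$ with $u\leq v$. The \emph{distance} between $u$ and $v$ is $|[u,v]|-1$ if this interval is finite, and is infinite otherwise. The \emph{components} of a set are its maximal convex subsets. A union of $m$ intervals has at most $m$ components, each of which is an interval.

\begin{definition}
For $N<\omega$, the \emph{thickening} $X^{[N]}$ of a subset $X$ of a linear order is the set of points at distance at most $N$ from some point of $X$.
\end{definition}

Thickening commutes with unions and with automorphisms, and $X^{[N]}$ is uniformly definable from $X$. A point $u$ lies in $X^{[N]}$ exactly when $X$ meets the interval $\{u\}^{[N]}$, which has at most $2N+1$ elements. This gives:

\begin{observation}\label{overlap}
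If each point lies in $X_i$ for at most $k$ indices $i$, then each point lies in $X_i^{[N]}$ for at most $(2N+1)k$ indices $i$.
\end{observation}

\begin{lemma}\label{thick}
Let $\varphi(x,\ov y)$ be a formula. For all sufficiently large $N$, every set $\varphi(\M,\ov a)^{[N]}$ is a union of at most $N$ intervals.
\end{lemma}

\begin{proof}
Take $C,k,E$ from Definition \ref{def}. Let $N\geq k(C+1)$ be so large that $\mu N>CN^{1/2}$ for every non-zero coordinate $\mu$ of a tuple in $E$. For this $N$ the conclusion is a first-order sentence, so by \L o\'s' Theorem it suffices to check it in each $M\in\C$.

Let $X=\varphi(M,\ov a)$, take $\ov\mu$ and $\ov c$ as in condition (1), and put $X_i=X\cap[c_{i-1},c_i]$. If $\mu_i=0$, then $|X_i|\leq C$, so $X_i^{[N]}$ is a union of at most $C$ intervals. If $\mu_i>0$, then $X$ meets every $N$-element subinterval of $[c_{i-1},c_i]$, since otherwise $\mu_iN\leq CN^{1/2}$. Consecutive points of $X_i$ are then at distance at most $N$, so $X_i^{[N]}$ is an interval or is empty. Hence $X^{[N]}=\bigcup_iX_i^{[N]}$ is a union of at most $k(C+1)\leq N$ intervals.
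\end{proof}

\section{Ultraproducts of o-asymptotic classes}

\begin{theorem}\label{rank}
A formula $\varphi(x,\ov b)$ that \th-divides over some set is algebraic. Consequently, $T$ is superrosy of $\uth$-rank 1.
\end{theorem}

\begin{proof}
Suppose that $X=\varphi(\M,\ov b)$ is infinite and that $\varphi(x,\ov b)$ strongly divides over a small set $B\subseteq\M^{eq}$. Let $G=\Aut(\M/B)$. By Lemma \ref{thick}, some thickening $X^{[N]}$ has an infinite component $I=[c,d]$. For $\sigma\in G$, the interval $\sigma(I)$ is a component of $\varphi(\M,\sigma(\ov b))^{[N]}$. By Observation \ref{overlap}, any given point lies in $\varphi(\M,\ov b')^{[N]}$ for only finitely many of the infinitely many conjugates $\ov b'$ of $\ov b$ over $B$. Therefore:
\begin{itemize}
\item[(a)] each point lies in only finitely many members of $\{\sigma(I):\sigma\in G\}$;
\item[(b)] $G$ does not fix $c$, since otherwise $c$ would lie in every $\varphi(\M,\ov b')^{[N]}$.
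\end{itemize}

\medskip
\noindent\emph{Claim: Only finitely many realizations of $\tp(c/B)$ lie in $I$.}

\smallskip
\noindent\emph{Proof of the Claim:} Let $\sigma\in G$ with $\sigma(c)\in I$. If $\sigma(d)<d$, then $\sigma(I)\subsetneq I$, so the intervals
\[I\subsetneq\sigma^{-1}(I)\subsetneq\sigma^{-2}(I)\subsetneq\cdots\]
all contain $c$, contrary to (a). Thus $d\in\sigma(I)$. By (a), this leaves finitely many possibilities for $\sigma(I)$, and so for its left end point $\sigma(c)$. \checkmark

\medskip
By compactness there is a $B$-definable set $Y$ containing $c$ such that $Y\cap I$ is finite. By Lemma \ref{thick}, some thickening $Z=Y^{[N']}$ is a finite union of intervals. Let $t$ be the right end point of the component of $Z$ containing $c$. The set $Z\cap I$ is finite, because its points are within distance $N'$ of $(Y\cap I)\cup\{c,d\}$. As $I$ is infinite and $[c,t]\subseteq Z$, it follows that $t<d$ and that $[c,t]$ is finite. Now $G$ preserves $Z$ and the order, so it maps each of the finitely many components of $Z$ to itself. Hence $G$ fixes $t$, and with it $c$, which is at finite distance below $t$. This contradicts (b) and proves the first assertion.

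The second assertion is a formal consequence. An element $a\in\acl(A)$ satisfies no formula $\psi(x,\ov b)$ that strongly divides over a set $Ae$, since this would give $\ov b\in\acl^{eq}(Aea)=\acl^{eq}(Ae)$. So algebraic 1-types have rank 0. By the first assertion every \th-forking extension of a 1-type is algebraic, so all 1-types have rank at most 1. Finally, for $a\notin\acl(\emptyset)$ the formula $x=a$ strongly divides over $\emptyset$, so $\uth(\tp(a))=1$.
\end{proof}

\begin{theorem}\label{inp}
$T$ is inp-minimal, and hence NTP$_2$.
\end{theorem}

\begin{proof}
Suppose that the sets $X_i=\varphi(\M,\ov a_i)$ and $Y_j=\psi(\M,\ov b_j)$, for $i,j<\omega$, form an inp-pattern of depth 2, with both rows $k$-inconsistent. Choose $N$ as in Lemma \ref{thick} for both $\varphi$ and $\psi$.

For all $i,j$ we have $X_i\cap Y_j\neq\emptyset$. So a component of $X_i^{[N]}$ meets a component of $Y_j^{[N]}$, and one of these two intervals contains the left end point of the other. For fixed $i$, the components of $X_i^{[N]}$ have at most $N$ left end points, and by Observation \ref{overlap} each of these lies in $Y_j^{[N]}$ for at most $(2N+1)k$ values of $j$. The same holds with the rows exchanged. Counting the pairs $(i,j)$ with $i,j<n$, we get
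\[n^2\leq 2n\cdot N(2N+1)k,\]
which is false for large $n$. So $T$ is inp-minimal, and it is NTP$_2$ by Fact \ref{onevar}.
\end{proof}

This completes the proof of Garc\'ia's theorem.

\begin{remark}
Definition \ref{thorn}(4) mentions only 1-types, but superrosiness for tuples and imaginaries follows. By \cite[Theorem 4.12]{EO}, a theory is superrosy if it eliminates imaginaries and $\acl$ satisfies exchange. Our $T$ eliminates imaginaries because every non-empty definable subset of $\M^n$ has a lexicographically least element. For exchange, let $b\in\acl(Aa)\setminus\acl(A)$, and choose an $L(A)$-formula $\varphi(x,y)$ true of $(a,b)$ such that the sets $\varphi(a',\M)$ have bounded finite size. Then $\varphi(x,b)$ strongly divides over $A$, so $a\in\acl(Ab)$ by Theorem \ref{rank}.
\end{remark}

\section{The independence property}

In \cite[Sections 3 and 5]{Ga} it is expected that some o-asymptotic classes have ultraproducts with the independence property. Thickening symmetric differences shows that none do.

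\begin{proposition}
$T$ is NIP.
\end{proposition}

\begin{proof}
By a theorem of Shelah (see \cite[Chapter 2]{Si}), a theory is NIP if every formula $\varphi(x,\ov y)$ with $x$ a single variable is NIP. Given such a formula, choose $N$ as in Lemma \ref{thick} for $\neg(\varphi(x,\ov y)\leftrightarrow\varphi(x,\ov y'))$. Take any $\ov a_1,\dots,\ov a_n$, and put $X_i=\varphi(\M,\ov a_i)$ and $D_{ij}=(X_i\mathbin{\triangle}X_j)^{[N]}$. By cutting at both ends of every component of every $D_{ij}$, we divide $\M$ into at most $2Nn^2+1$ intervals, each of which is contained in or disjoint from each $D_{ij}$.

Fix such an interval $J$ and a point $u\in J$. If $X_i$ and $X_j$ agree on $\{u\}^{[N]}$, then $u\notin D_{ij}$. Hence $J\cap D_{ij}=\emptyset$, and the two sets agree on all of $J$. So there are at most $r=2^{2N+1}$ different sets $X_i\cap J$, and the points of $J$ realize at most $2^r$ $\varphi$-types over $\ov a_1,\dots,\ov a_n$. The total number of these types is thus at most $2^r(2Nn^2+1)$, which is less than $2^n$ for large $n$.
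\end{proof}

\end{document}
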